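# There is no Zeitlin model in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin's model replaces the Lie algebra of area-preserving vector fields by $\mathfrak{su}(N)$. It gives a Hamiltonian discretization of the two-dimensional Euler equations with one unknown per grid point. We prove that it has no three-dimensional analogue. No translation-invariant family of Lie algebras with boundedly many unknowns per grid cell approximates the divergence-free vector fields on $\mathbb T^d$, $d\ge3$. No locality, stability or order of accuracy is assumed. The same holds on $S^3$, and for compressible flow on tori of every dimension. Even on arbitrary finite-dimensional Poisson manifolds with these symmetries, the helicity of the discrete velocity cannot be a Casimir. Without symmetry, we prove a quantitative obstruction for stable schemes on any manifold of dimension at least three. Conversely, we prove that a matrix model with many auxiliary variables converges to every smooth Euler flow, on any closed manifold, faster than any power of the mesh size.

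## 1. Introduction

### 1.1 The problem and previous results

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. The incompressible Euler equations say that
$$\tfrac{d}{dt}\langle u,v\rangle=\langle u,[u,v]\rangle$$
for every fixed divergence-free field $v$. This is a Lie–Poisson system on the dual of the Lie algebra of divergence-free fields [1]. We call its Poisson bracket *Arnold's bracket*.

Ferraro, de León, Marrero, Martín de Diego and Vaquero [5] construct Poisson integrators on duals of finite-dimensional Lie algebras and Lie algebroids. To use these for fluids one first needs a finite-dimensional truncation that keeps the Poisson structure. They raise this problem in [5, §6] and suggest that linear Poisson structures are its natural setting. The following is known.

* **Two dimensions.** Zeitlin constructed Lie–Poisson truncations on $\mathbb T^2$ and $S^2$ [16, 17], building on [4, 7]. For their convergence see [6, 10].
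* **Axisymmetric flows.** Modin and Preston [9] extended the construction to axisymmetric flows on $S^3$, and Roop [12] to axisymmetric magnetohydrodynamics.
* **Three dimensions, without a Poisson structure.** Sullivan's fluid algebras [15] keep energy and helicity but give up the Jacobi identity. The variational scheme of Pavlov et al. [11] is nonholonomic.
* **Three dimensions, with auxiliary variables.** Roy-Chowdhury, Nabizadeh, Gross, Gruber and Chern [13] recently introduced a Lie–Poisson scheme on a much larger matrix algebra. They test it numerically and leave its continuum limit as an open question.

To my knowledge it has remained open whether Zeitlin's construction has a three-dimensional analogue. The same question arises in the matrix regularization of volume-preserving diffeomorphisms [14].

### 1.2 The algebraic obstruction

We consider three real Lie algebras $\mathfrak g$ of vector fields.

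* **(T)** Divergence-free trigonometric polynomial fields of mean zero on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with $d\ge3$.
* **(W)** All trigonometric polynomial fields on $\mathbb T^d$, with $d\ge1$.
* **(S)** Divergence-free polynomial fields on $S^3$.

The $n$-th discretization has a symmetry group $G_n$. On the torus, $G_n$ is any closed group of translations, for example the group $(\mathbb Z/N)^d$ of a grid. On the sphere, $G_n=SU(2)\times SU(2)$. We label its irreducible modules by their highest weights $(i,j)$, so that $(i,j)$ has dimension $(i+1)(j+1)$.

A finite-dimensional real $G_n$-module **has at most $m$ fields** if each irreducible module occurs at most $m$ times in its complexification. In case (S) we also require that $(i,j)$ occur only when $|i-j|\le m$.

A grid scheme with $m$ unknowns per cell has $m$ fields. By Frobenius reciprocity and the Clebsch–Gordan rule, an invariant space of sections of a homogeneous bundle of rank $m$ on $S^3$ has at most $m$ fields.

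**Definition.** A *Lie truncation* of $\mathfrak g$ consists of finite-dimensional real Lie algebras $\mathfrak g_n$, continuous actions of $G_n$ on $\mathfrak g_n$ by automorphisms, and equivariant linear maps $p_n:\mathfrak g\to\mathfrak g_n$, with the following property. For every $\mu\in\mathfrak g$ there are states $\mu_n\in\mathfrak g_n^*$ such that
$$\mu_n\big(B(p_nu_1,\dots,p_nu_j)\big)\longrightarrow\langle\mu,B(u_1,\dots,u_j)\rangle\tag{1}$$
for every iterated bracket $B$ and all $u_1,\dots,u_j\in\mathfrak g$.

Condition (1) asks only that each fixed iterated Poisson bracket of modes converge. It holds in the classical situation, where $\mathfrak g_n$ is spanned by the resolved modes, the bracket is equivariant, and each structure constant converges. Indeed, by symmetry a fixed iterated bracket then involves only a fixed finite set of modes for large $n$. Zeitlin's bracket
$$[e_k,e_l]=\tfrac N{2\pi}\sin\big(\tfrac{2\pi}N\,k\times l\big)\,e_{k+l\bmod N}$$
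is a truncation of this kind on $\mathbb T^2$, with one field. The definition also allows auxiliary variables, whose structure constants need not converge or stay bounded.

**Theorem 1.** *In each of the cases (T), (W) and (S), the number of fields of any Lie truncation tends to infinity.*

A truncation of a larger algebra restricts to a truncation of $\mathfrak g$. So the theorem also covers the semidirect products that describe three-dimensional magnetohydrodynamics, and periodic shallow-water and compressible flow in any dimension.

We next allow nonlinear Poisson structures. A *Poisson truncation* consists of:

* finite-dimensional Poisson manifolds $X_n$, on which $G_n$ acts by Poisson maps with a fixed point $o_n$, the fluid at rest;
* finite-dimensional invariant spaces $V_n$ of $L^2$ vector fields;
* smooth equivariant velocity maps $U_n:X_n\to V_n$ that vanish at $o_n$ and are submersive there.

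Put $J_u=\langle U_n,u\rangle$. We require consistency only to first order at rest: for every $\mu\in\mathfrak g$ there are $\mu_n\in T_{o_n}X_n$ such that
$$d_{o_n}B(J_{u_1},\dots,J_{u_j})(\mu_n)\longrightarrow\langle\mu,B(u_1,\dots,u_j)\rangle.\tag{2}$$
On the left, $B$ is evaluated with the Poisson bracket of $X_n$.

**Theorem 2.** *Consider a Poisson truncation in case (T), (W) or (S).*

*(a) If the Poisson tensors vanish at $o_n$, then the number of fields of $T_{o_n}X_n$ tends to infinity.*

*(b) Suppose only that the velocity spaces $V_n$ have a bounded number of fields. Then, for large $n$, there is no nondegenerate quadratic form $Q$ on $V_n$ for which $Q\circ U_n$ is a Casimir.*

In dimension three, the helicity $\int u\cdot\operatorname{curl}u$ is a Casimir of Arnold's bracket. It is nondegenerate on any sum of curl eigenspaces in $\mathfrak g$. By (b), neither helicity nor any nondegenerate discrete formula for it can remain a Casimir, however large $X_n$ is. In contrast, enstrophy is a Casimir of Zeitlin's model.

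### 1.3 Arbitrary manifolds and meshes

Without symmetry, we compare the number of unknowns with the resolution $h$. Let $M$ be a compact Riemannian manifold of dimension $d$. Let $\mathfrak c$ be the space of smooth divergence-free fields compactly supported in a fixed open ball.

Let $V_h$ be finite-dimensional subspaces of $L^2(M;TM)$, or of a larger real Hilbert space if there are auxiliary variables. Suppose we have skew bilinear brackets $[\cdot,\cdot]_h$ on $V_h$ and linear maps $p_h:\mathfrak c\to V_h$. Assume that, for some integer $r\ge1$ and some $\sigma$, and for all $u,v\in\mathfrak c$ and $a,b\in V_h$,
$$\|p_hv-v\|\le Ch^r\|v\|_{H^r},\qquad \|[p_hu,p_hv]_h-[u,v]\|\le C_uh^r\|v\|_{H^{r+1}},\tag{3}$$
$$|\langle[p_hu,a]_h,a\rangle|\le C_u\|a\|^2,\tag{4}$$
$$\|[p_hu,a]_h\|\le C_uh^{-1}\|a\|,\qquad\|[a,b]_h\|\le Ch^{-\sigma}\|a\|\|b\|.\tag{5}$$
These are consistency of order $r$, stability of transport, and the usual inverse estimates. The Fourier–Galerkin bracket satisfies them for every $r$, with $\sigma=1+d/2$ and $\dim V_h=O(h^{-d})$.

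**Theorem 3.** *Let $d\ge3$ and $\kappa:=r+1-\sigma>0$. If (3)–(5) hold and $[\cdot,\cdot]_h$ satisfies the Jacobi identity, then there is $c>0$ such that, for small $h$,*
$$\dim V_h\ge c\,h^{-d-\kappa}.$$

For example, a stable second-order scheme in three dimensions, with the standard exponent $\sigma=5/2$ and $O(h^{-3})$ unknowns, cannot satisfy the Jacobi identity.

### 1.4 A convergent model

Let $M$ be a compact Riemannian manifold of any dimension, possibly with boundary. Let $F_h$ be a finite-dimensional space of Lipschitz functions. Let $V_h$ be a finite-dimensional space of bounded vector fields that are $L^2$-orthogonal to all gradients of Lipschitz functions. Write $P_h$ and $\Pi_h$ for the $L^2$ projections onto $F_h$ and $V_h$. Assume that, for some $s$ and some $r>\sigma>0$,
$$\|\varphi-P_h\varphi\|_{W^{1,\infty}}\le Ch^r\|\varphi\|_{C^s},\quad \|v-\Pi_hv\|\le Ch^r\|v\|_{C^s},\quad \|\nabla\psi\|_\infty\le Ch^{-\sigma}\|\psi\|.\tag{6}$$
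Here $\varphi$ is any smooth function, $v$ is any smooth divergence-free field tangent to the boundary, and $\psi\in F_h$.

On a closed manifold, one can take the spans of the Laplace eigenfunctions and of the divergence-free Hodge eigenfields with eigenvalue at most $h^{-2}$. Sobolev embedding then gives (6) for any $\sigma>1+d/2$ and every $r$.

For $v\in V_h$, the operator $A_v\psi=P_h(v\cdot\nabla\psi)$ belongs to $\mathfrak{so}(F_h)$. Put $(W,A)=\frac12\operatorname{tr}(W^{T}A)$. Define the velocity $U(W)\in V_h$ of a matrix $W\in\mathfrak{so}(F_h)$ by $\langle U(W),v\rangle=(W,A_v)$. The Lie–Poisson equation of the kinetic energy $\frac12\|U(W)\|^2$ is
$$\dot W=[W,A_{U(W)}].\tag{7}$$
This is the scheme of [13], in our notation. Adding the Casimir $\frac12(W,W)$ makes the Hamiltonian positive definite and leaves (7) unchanged. So (7) is also the Euler–Arnold equation of an invariant Riemannian metric on $SO(F_h)$.

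Fix an isometric embedding $\iota:M\to\mathbb R^q$, and write $f\wedge g=fg^T-gf^T$.

**Theorem 4.** *Assume (6). Let $u$ be a smooth Euler flow on $[0,T]\times M$ with initial value $u_0$. Let $W_h$ solve (7) with $W_h(0)=\sum_iP_h(u_0\cdot\nabla\iota_i)\wedge P_h\iota_i$. Then, for small $h$,*
$$\sup_{0\le t\le T}\|U(W_h(t))-u(t)\|_{L^2}\le C_{u,T}\,h^r.$$

Section 7 uses this model to show that the hypotheses behind Theorems 1 and 2(a) are needed. Like Zeitlin's construction, Theorems 1–3 concern approximations of Arnold's bracket. They do not address unrelated Hamiltonian structures.

## 2. Two lemmas on finite-dimensional Lie algebras

In this section Lie algebras are complex and finite-dimensional. We use the classification of simple Lie algebras and the following standard facts [8, Chapters III and IX].

* Every derivation maps the radical into the nilradical. Derivations of a semisimple algebra are inner.
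* A simple algebra of dimension greater than $248$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. In the first case $PGL(V)$ has index two in the automorphism group. In the other two cases every automorphism is conjugation by an isometry of $V$, unique up to sign.

**Lemma 5.** *Let a compact group act on a Lie algebra $\mathfrak h$ by automorphisms, with all multiplicities at most $m$. Let $R=\sum_i\operatorname{ad}a_i\operatorname{ad}b_i$, where the $a_i$ lie in the nilradical $\mathfrak n$. If $R$ commutes with the group, then $R^m=0$.*

*Proof.* Consider the chain of ideals $\mathfrak h\supset\mathfrak n\supset[\mathfrak n,\mathfrak n]\supset[\mathfrak n,[\mathfrak n,\mathfrak n]]\supset\dots\supset0$. Each $\operatorname{ad}b_i$ preserves every term, and each $\operatorname{ad}a_i$ maps every term into the next. So $R$ is nilpotent. By Schur's lemma it acts through matrices of size at most $m$. ∎

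The next lemma is the core of Theorem 1 on the torus. Its proof uses the commutation bicharacter familiar from the theory of gradings [3]. We write characters additively.

**Lemma 6 (linear growth).** *Let a closed subgroup $H\subset\mathbb T^d$ act by automorphisms on a semisimple Lie algebra $\mathfrak l$, with weight spaces of dimension at most $m$. Let $k$ be a character of $H$, let $x_1,x_2\in\mathfrak l_k$ and $y_1,y_2\in\mathfrak l_{-k}$, and put $T_i=\operatorname{ad}x_i\operatorname{ad}y_i$. Let $\rho(L)$ be the dimension of the span in $\operatorname{End}\mathfrak l$ of all words of length at most $L$ in $T_1,T_2$. Then*
$$\rho(L)\le C(L+1),$$
*where $C$ depends only on $m$ and $d$. If $d=1$, then $\rho(L)\le C$.*

*Proof.* Passing to a closed subgroup of index $t$ multiplies $m$ by at most $t$, because each of its characters has $t$ extensions to $H$. There is nothing to prove if $\dim\mathfrak l$ is bounded in terms of $m$ and $d$.

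*Step 1: reduction to simple algebras.* Decompose $\mathfrak l$ into minimal $H$-invariant ideals. At most $m$ of them contain the weight $k$, and $T_1,T_2$ vanish on the others. So we may assume that $H$ permutes the simple factors transitively.

Let $\mathfrak l'$ be one factor and $H'$ its stabilizer. Then $\mathfrak l$ is induced from the $H'$-module $\mathfrak l'$. By Frobenius reciprocity, the weight spaces of $\mathfrak l'$ have dimension at most $m$. A polynomial in $T_1,T_2$ preserves every factor and commutes with $H$, so it is determined by its restriction to $\mathfrak l'$. On $\mathfrak l'$ we can replace $x_i,y_i$ by their projections, which have weights $\pm k|_{H'}$.

We may therefore assume that $\mathfrak l$ is simple and has dimension greater than $248$.

*Step 2: $\mathfrak l=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.* The isometries that implement elements of $H$ form a compact group $\widetilde H$. Its commutators are $\pm1$, so all its squares lie in its centre $Z$.

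Decompose $V$ into $Z$-weight spaces $V_\chi$. The bilinear form pairs $V_\chi$ only with $V_{-\chi}$. Hence $V=V^0\oplus V^+\oplus V^-$, where $V^0$ is the sum of the $V_\chi$ with $2\chi=0$, and $V^\pm$ are dual isotropic sums of weight spaces orthogonal to $V^0$.

For $z\in Z$, the element $z^2$ is the identity on $V^0$ and is diagonal in fixed dual bases of $V^\pm$. So all these elements lie in one maximal torus. Therefore $H^4=\{h^4:h\in H\}$ fixes a Cartan subalgebra pointwise.

The character group of $H$ is a quotient of $\mathbb Z^d$, so $[H:H^4]\le4^d$. It follows that $\operatorname{rank}\mathfrak l\le4^dm$, and $\dim\mathfrak l$ is bounded.

*Step 3: $\mathfrak l=\mathfrak{sl}(V)$.* After passing to a subgroup of index at most two, $H$ acts on $\mathcal A=\operatorname{End}V$ by conjugation. Its weight spaces have dimension at most $\nu=2m+1$.

For $h\in H$, choose $\hat h\in SL(V)$ implementing $h$. These matrices lie in a compact group, so they are diagonalizable. Since $H$ is abelian,
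$$\hat g\hat h\hat g^{-1}=\beta_h(g)\,\hat h$$
for scalars $\beta_h(g)$. Thus $\hat h$ is an invertible element of $\mathcal A$ of weight $\beta_h$. The characters $\beta_h$ form a group $\Lambda$. Let $Z\subset H$ now denote their common kernel. By Pontryagin duality, $\Lambda$ consists of all characters that are trivial on $Z$.

The matrices $\hat z$, for $z\in Z$, commute and lie in $\mathcal A_0$. The algebra they generate therefore has dimension at most $\nu$, and they have at most $\nu$ joint eigenspaces in $V$. Consequently $Z$ has at most $\nu^2$ weights on $\mathcal A$. So the weights of $H$ lie in at most $\nu^2$ cosets $\gamma_j+\Lambda$, and
$$\mathcal A_{\gamma_j+\beta_h}=\mathcal A_{\gamma_j}\hat h.$$

Put $c=k(h)$. For $a\in\mathcal A$,
$$[x_i,a\hat h]=(x_ia-c\,ax_i)\hat h,\qquad[y_i,a\hat h]=(y_ia-c^{-1}ay_i)\hat h.$$
Write $\mathsf L$ and $\mathsf R$ for left and right multiplication. Right multiplication by $\hat h$ identifies $T_i$ on $\mathcal A_{\gamma_j+\beta_h}$ with
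$$(\mathsf L_{x_i}-c\,\mathsf R_{x_i})(\mathsf L_{y_i}-c^{-1}\mathsf R_{y_i})\quad\text{on }\mathcal A_{\gamma_j}.$$
This operator depends on $h$ only through the number $c$.

A linear combination of words of length at most $L$ is therefore determined by at most $\nu^2$ matrices of size at most $\nu$, whose entries are Laurent polynomials in $c$ with exponents in $[-L,L]$. Hence $\rho(L)\le\nu^4(2L+1)$.

If $d=1$, then $H$ has a topological generator $h_0$. Since $\beta_{h_0}(h_0)=1$, the character $\beta_{h_0}$ is trivial. So $\hat h_0$ commutes with every $\hat g$, which gives $h_0\in Z$ and $Z=H$. Then $\Lambda=0$ and $\dim\mathcal A\le\nu^3$. ∎

## 3. Proof of Theorem 1

Suppose that a subsequence has at most $m$ fields. Restrict to it and complexify everything. We use (1) only in the following way.

> **Passage to the limit.** Let $B_n$ be linear combinations of a fixed finite list of iterated brackets, with coefficients converging to those of $B$. If $B_n(p_nu_1,\dots,p_nu_j)=0$ for all $n$, then $B(u_1,\dots,u_j)=0$.

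To see this, apply $\mu_n$ and let $n\to\infty$, for every $\mu$.

On the torus, put $e_k(a)=-ie^{ik\cdot x}\,a\cdot\nabla$ for $k\in\mathbb Z^d$ and $a\in\mathbb C^d$. This field is divergence-free exactly when $a\cdot k=0$, and
$$[e_k(a),e_l(b)]=(a\cdot l)\,e_{k+l}(b)-(b\cdot k)\,e_{k+l}(a).\tag{8}$$
Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis.

### Case (T)

We use two shear flows with the same wave vector and independent directions. This is where $d\ge3$ is needed. For $j=1,2$, put
$$x_j=e_{\varepsilon_3}(\varepsilon_j),\qquad y_j=e_{-\varepsilon_3}(\varepsilon_j),$$
$$T_j=\operatorname{ad}x_j\operatorname{ad}y_j,\qquad T_{j,n}=\operatorname{ad}(p_nx_j)\operatorname{ad}(p_ny_j).$$

Take $C$ from Lemma 6 and choose $D$ with $(D+1)^2>C(2D+1)$. The operators $T_{1,n}^aT_{2,n}^b$, for $0\le a,b\le D$, are then linearly dependent on $\mathfrak g_n/\operatorname{rad}\mathfrak g_n$. So there is a polynomial $\Phi_n$, of degree at most $D$ in each variable and with coefficient vector of norm one, such that
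$$\Phi_n(T_{1,n},T_{2,n})\,\mathfrak g_n\subset\operatorname{rad}\mathfrak g_n.$$
Here powers of $T_{1,n}$ are written on the left. After passing to a subsequence, $\Phi_n\to\Phi\ne0$.

Choose positive integers $l_1,l_2$ with $\lambda:=\Phi(l_1^2,l_2^2)\ne0$. Put
$$l=l_1\varepsilon_1+l_2\varepsilon_2,\qquad b=l_2\varepsilon_1-l_1\varepsilon_2,\qquad q=l+\varepsilon_3,$$
and choose $c\ne0$ orthogonal to both $b$ and $q$. The fields
$$z=e_l(b),\qquad w=e_{-q}(b),\qquad t=e_b(c)$$
are divergence-free and have mean zero.

The element
$$a_n=\big[p_nx_1,\ \Phi_n(T_{1,n},T_{2,n})\,p_nz\big]$$
lies in the nilradical of $\mathfrak g_n$. Its weight is opposite to that of $p_nw$. By Lemma 5,
$$\big(\operatorname{ad}a_n\operatorname{ad}(p_nw)\big)^m\,p_nt=0.$$
Passing to the limit gives
$$(\operatorname{ad}a\operatorname{ad}w)^m\,t=0,\qquad\text{where } a=[x_1,\Phi(T_1,T_2)z].\tag{9}$$

We now evaluate this with (8). We have $T_jz=l_j^2z$, so $a=\lambda l_1\,e_q(b)$. Also
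$$[e_{-q}(b),e_b(c)]=|b|^2e_{b-q}(c),\qquad[e_q(b),e_{b-q}(c)]=|b|^2e_b(c).$$
So the left side of (9) equals $(\lambda l_1|b|^4)^m\,t$, which is not zero. This is a contradiction.

### Case (W)

Put $e_j=e_{j\varepsilon_1}(\varepsilon_1)$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Let $K_n\subset G_n$ be the kernel of the character $\varepsilon_1$, and let $\mathfrak h_n\subset\mathfrak g_n$ be the subalgebra fixed by $K_n$. It contains every $p_ne_j$. The group $G_n/K_n$ is a closed subgroup of the circle, and it acts on $\mathfrak h_n$ with multiplicities at most $m$.

Let $T=\operatorname{ad}e_1\operatorname{ad}e_{-1}$ and $T_n=\operatorname{ad}(p_ne_1)\operatorname{ad}(p_ne_{-1})$. The case $d=1$ of Lemma 6 gives normalized polynomials $\Phi_n$ of bounded degree with $\Phi_n(T_n)\mathfrak h_n\subset\operatorname{rad}\mathfrak h_n$. After passing to a subsequence, $\Phi_n\to\Phi\ne0$.

We have $Te_l=(l+1)(l-2)e_l$. Choose $l\ge2$ with $\lambda:=\Phi((l+1)(l-2))\ne0$, and put $q=l+1$. As before, Lemma 5 and passage to the limit give
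$$(\operatorname{ad}a\operatorname{ad}e_{-q})^m\,e_q=0,\qquad\text{where } a=[e_1,\Phi(T)e_l]=\lambda(l-1)e_q.$$
But $[e_q,[e_{-q},e_q]]=-2q^2e_q$, a contradiction.

### Case (S)

Write $G=SU(2)\times SU(2)$. We first show that only a fixed finite set of types $(i,j)$, independent of $n$, occurs in $\mathfrak g_n/\operatorname{rad}\mathfrak g_n$.

The group $G$ is connected. So it preserves each simple factor $\mathfrak l$ of this quotient, and acts on it through a homomorphism $\operatorname{Lie}G\to\mathfrak l$. The claim is clear for factors of dimension at most $248$.

For any other factor, the defining module $V$ is a $G$-module, because $G$ is simply connected. All $G$-modules are self-dual. Thus, up to a trivial summand, $\mathfrak l$ is $V\otimes V$, $\Lambda^2V$ or $S^2V$.

Suppose that $V$ contains $(i,j)$ with $i\ge2$. By the Clebsch–Gordan rule, $(i,j)\otimes(i,j)$ contains both $(2i,0)$ and $(2i-2,0)$. One lies in the symmetric square and the other in the exterior square. Hence one of them occurs in $\mathfrak l$, and $2i-2\le m$. The same argument bounds $j$. So the types in $V$, and therefore those in $\mathfrak l$, are bounded. This proves the claim.

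The space $\mathfrak g$ is infinite-dimensional and has finite multiplicities. So it contains a nontrivial irreducible $G$-space $E$ of real vector fields whose type is outside this finite set. Then $p_nE\subset\operatorname{rad}\mathfrak g_n$. Since $E=(\operatorname{Lie}G)\cdot E$ and $\operatorname{Lie}G$ acts by derivations, $p_nE$ lies in the nilradical.

Let $(e_\alpha)$ be an orthonormal basis of $E$. The operator $\sum_\alpha(\operatorname{ad}p_ne_\alpha)^2$ commutes with $G$, so its $m$-th power vanishes by Lemma 5. Passing to the limit, we find that $\mathcal D^m$ annihilates $\mathfrak g$, where $\mathcal D=\sum_\alpha(\operatorname{ad}e_\alpha)^2$.

Now $\mathcal D$ is a differential operator on vector fields with scalar principal symbol $-\sum_\alpha\xi(e_\alpha)^2$. This symbol is $G$-invariant and not identically zero, and $G$ acts transitively on unit covectors. So $\mathcal D$ is elliptic, and $\mathcal D^m$ has finite-dimensional kernel. This contradicts $\dim\mathfrak g=\infty$. ∎

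## 4. Proof of Theorem 2

Fix $n$ and work with germs of smooth functions at $o=o_n$. Let $\mathfrak m$ be the ideal of germs that vanish at $o$.

(a) The Poisson tensor vanishes at $o$, so $T_o^*X_n=\mathfrak m/\mathfrak m^2$ is a Lie algebra with $[d_of,d_og]=d_o\{f,g\}$. Put $p_nu=d_oJ_u$. Then (2) becomes (1), and Theorem 1 applies.

(b) Suppose that $Q\circ U_n$ is a Casimir. Diagonalize $Q$, so that
$$Q\circ U_n=\tfrac12\sum_a\epsilon_aJ_a^2,\qquad\epsilon_a=\pm1,$$
where the $J_a$ are linear coordinates of $U_n$. Their differentials are independent near $o$. For every function $f$,
$$\sum_a\epsilon_aJ_a\{J_a,f\}=0.$$
Differentiating at a point of $U_n^{-1}(0)$ near $o$ gives $\sum_a\epsilon_a\{J_a,f\}\,dJ_a=0$. Hence every $\{J_a,f\}$ vanishes on $U_n^{-1}(0)$ near $o$.

The ideal $I$ generated by the $J_a$ is the ideal of germs vanishing on this submanifold. By the above it is a Poisson ideal, and so $\{\mathfrak mI,I\}\subset\mathfrak mI$. The kernel of $d_o$ on $I$ is $\mathfrak mI$. Therefore
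$$\mathfrak g_n:=d_oI\cong V_n^*$$
is a Lie algebra, and $d_o:I\to\mathfrak g_n$ is an equivariant homomorphism.

Suppose this happens for infinitely many $n$. By (2), the maps $p_nu=d_oJ_u$ then form a Lie truncation with a bounded number of fields. This contradicts Theorem 1. ∎

## 5. Proof of Theorem 3

Jacobson's lemma says that a commutator of matrices $[X,Y]$ that commutes with $X$ is nilpotent. We make its trace proof quantitative. We then show that a stable, consistent transport operator is far from nilpotent.

*Step 1: a Heisenberg algebra in $\mathfrak c$.* Choose local coordinates in which the volume is Lebesgue measure, and replace the first two by action–angle coordinates. Inside the given ball this produces a region $S^1\times\Omega$, where $\Omega\subset\mathbb R^{d-1}$ is a ball. It has coordinates $(\theta,s)$ and volume $d\theta\,ds$.

Since $d-1\ge2$, there is a compactly supported divergence-free field $y$ on $\Omega$ that equals $\partial_{s_1}$ on a smaller ball $\Omega'$. Choose $f\in C_c^\infty(\Omega)$ equal to $-s_1$ on $\Omega'$. Put
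$$x=f(s)\,\partial_\theta,\qquad z=[x,y]=-(yf)\,\partial_\theta.$$
Then $x,y,z\in\mathfrak c$ and $[x,z]=0$. Moreover $z=\partial_\theta$ on $S^1\times\Omega'$.

*Step 2: an upper bound for traces.* Let $N=\dim V_h$. Let $X,Y,Z$ be the operators $\operatorname{ad}p_hx$, $\operatorname{ad}p_hy$, $\operatorname{ad}p_hz$ on $V_h$. By (5), their norms are $O(h^{-1})$.

By (3), both $[p_hx,p_hy]_h-p_hz$ and $[p_hx,p_hz]_h$ have norm $O(h^r)$. The Jacobi identity and (5) then give, in operator norm,
$$Z=[X,Y]+O(h^{r-\sigma}),\qquad[X,Z]=O(h^{r-\sigma}).$$
Fix an even integer $p>\kappa$. Since $\operatorname{tr}(Z^{p-1}[X,Y])=\operatorname{tr}([Z^{p-1},X]Y)$, we obtain
$$|\operatorname{tr}Z^p|\le CNh^{r-\sigma-(p-1)}=CNh^{\kappa-p}.\tag{10}$$

*Step 3: $Z$ has many large singular values.* Complexify. Take a closed coordinate cube $Q\subset S^1\times\Omega'$ of side $\ell$. Take a cutoff $\chi$ equal to $1$ near $Q$ and supported in a slightly larger cube. For an integer $K\ge1$, consider the fields
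$$v=\partial_{s_1}(\chi\psi)\,\partial_\theta-\partial_\theta(\chi\psi)\,\partial_{s_1},\qquad\psi=\sum_{k\in\{K+1,\dots,2K\}^d}\alpha_ke^{2\pi ik\cdot(\theta,s)/\ell}.$$
They are divergence-free. Write $|\alpha|$ for the $\ell^2$ norm of the coefficients. Parseval's identity gives $\|v\|_{H^j}\le C_jK^{j+1}|\alpha|$. Restricting to $Q$, it also gives $\|v\|\ge cK|\alpha|$ and $\|[z,v]\|\ge cK^2|\alpha|$.

These fields form a space of dimension $K^d$. On this space, (3) yields
$$\|p_hv-v\|\le C(hK)^r\|v\|,\qquad\|Zp_hv\|\ge\big(c-C(hK)^r\big)K\|v\|.$$
Take $K=\lfloor\delta/h\rfloor$, with $\delta>0$ small and fixed. Then $Z$ has at least $K^d$ singular values larger than $c'K$. Its Schatten $p$-norm therefore satisfies
$$\|Z\|_p^p\ge c\,h^{-d-p}.\tag{11}$$

*Step 4: conclusion.* It suffices to consider those $h$ for which $N\le h^{-d-\kappa}$. Write $Z=R+S$, with $R$ skew and $S$ symmetric. By (4), $S$ has bounded operator norm. Since $p>\kappa$, (11) gives
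$$\|S\|_p^p\le CN=o(\|Z\|_p^p).$$
Because $R$ is skew and $p$ is even, $|\operatorname{tr}R^p|=\|R\|_p^p$. Hölder's inequality for Schatten norms gives
$$|\operatorname{tr}Z^p-\operatorname{tr}R^p|\le(\|R\|_p+\|S\|_p)^p-\|R\|_p^p=o(\|Z\|_p^p).$$
Hence $|\operatorname{tr}Z^p|\ge\frac12\|Z\|_p^p$ for small $h$. Combining this with (10) and (11) gives $N\ge ch^{-d-\kappa}$. ∎

The hypothesis $d\ge3$ was used only to make $y$ divergence-free. If $\mathfrak c$ is replaced by all vector fields compactly supported in the ball, the theorem also holds for $d=2$.

## 6. Proof of Theorem 4

We use Clebsch variables, as [13] does for computation. The integration by parts that avoids a loss of derivatives is the one in Constantin's Eulerian–Lagrangian theory [2].

*The exact flow.* Let $f_i,g_i$ solve $\partial_t\varphi+u\cdot\nabla\varphi=0$, with $f_i(0)=u_0\cdot\nabla\iota_i$ and $g_i(0)=\iota_i$. These functions are smooth on $[0,T]\times M$.

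The form $\alpha=\sum f_i\,dg_i$ satisfies $(\partial_t+\mathcal L_u)\alpha=0$. Since $\iota$ is isometric, $\alpha(0)=u_0^\flat$. The Euler equations say that $(\partial_t+\mathcal L_u)u^\flat$ is exact. Pulling back by the flow and integrating in time shows that $u^\flat-\alpha$ is exact. Hence
$$\Pi_h\sum_if_i\nabla g_i=\Pi_hu.\tag{12}$$

*The discrete flow.* For $\varphi\in\{f_i,g_i\}$, solve the coupled system
$$\dot\varphi_h=-A_{u_h}\varphi_h,\qquad\varphi_h(0)=P_h\varphi(0),\qquad u_h=\Pi_h\sum_if_{i,h}\nabla g_{i,h}.\tag{13}$$
The norms $\|\varphi_h\|$ are conserved, so the solution is global.

For skew $A$ we have $(f\wedge g,A)=\langle f,Ag\rangle$. Thus $W=\sum f_{i,h}\wedge g_{i,h}$ has $U(W)=u_h$. Differentiating shows that $W$ solves (7), so $W=W_h$.

*The error.* Put $e_\varphi=\varphi_h-P_h\varphi$ and $E=\sum_\varphi\|e_\varphi\|$. Then $E(0)=0$, and
$$\dot e_\varphi=-A_{u_h}e_\varphi-P_h\big((u_h-u)\cdot\nabla P_h\varphi+u\cdot\nabla(P_h\varphi-\varphi)\big).$$
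The operator $A_{u_h}$ is skew, and $\nabla P_h\varphi$ is uniformly bounded by (6). Therefore
$$E(t)\le C\int_0^t\big(\|u_h-u\|+h^r\big)\,dt'.\tag{14}$$

Since $\Pi_h$ kills gradients, $\Pi_h(P_hf\,\nabla e_g)=-\Pi_h(e_g\nabla P_hf)$. Hence
$$u_h=\Pi_h\sum_i\big(P_hf_i\,\nabla P_hg_i+e_{f_i}\nabla P_hg_i-e_{g_i}\nabla P_hf_i+e_{f_i}\nabla e_{g_i}\big).$$
By (6) and (12),
$$\|u_h-u\|\le C\big(h^r+E+h^{-\sigma}E^2\big).\tag{15}$$

As long as $E\le h^\sigma$, inequalities (14) and (15) and Gronwall's lemma give $E\le C_Th^r$. Since $r>\sigma$, this is less than $h^\sigma/2$ for small $h$. By continuity the bound holds on all of $[0,T]$. Inserting it into (15) proves the theorem. ∎

## 7. Sharpness, and the role of Lie algebroids

Let $\iota$ be the standard equivariant isometric embedding $\mathbb T^d\subset\mathbb R^{2d}$ or $S^3\subset\mathbb R^4$. Take $G_n$ to be the full group $\mathbb T^d$ or $SU(2)\times SU(2)$. Let $F_n$ be the space of polynomials of degree at most $n$ in the $\iota_i$.

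**Lie truncations exist if the number of fields may grow.** Take $\mathfrak g_n=\mathfrak{so}(F_n)$, or $\mathfrak{gl}(F_n)$ in case (W). Put
$$p_nu=A_u,\qquad\mu_n(A)=\sum_i\langle\mu\cdot\nabla\iota_i,\,A\iota_i\rangle.$$
Fix $B$ and $u_1,\dots,u_j$. For large $n$ the projections onto $F_n$ discard nothing when $B(A_{u_1},\dots,A_{u_j})$ is applied to $\iota_i$. Thus
$$B(A_{u_1},\dots,A_{u_j})\,\iota_i=B(u_1,\dots,u_j)\cdot\nabla\iota_i.$$
Since $\iota$ is isometric, (1) holds with equality for large $n$.

**Poisson truncations with boundedly many fields exist if the tensor does not vanish at rest.** In cases (T) and (S), put
$$X_n=T^*(F_n\otimes\mathbb R^q),\qquad V_n=\{v\in\mathfrak g:\ v\cdot\nabla\iota_i\in F_n\text{ for all }i\}.$$
Write points of $X_n$ as $(f,g)$, with $g$ the position. Let $o_n=(0,\iota)$ and $U_n=\Pi_n\sum f_i\nabla g_i$. The point $o_n$ is fixed by $G_n$, and $U_n$ is submersive there.

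For $u\in V_n$ we have $J_u=\sum\langle f_i,A_ug_i\rangle$. With the appropriate sign of the canonical bracket, the bracket of two such functions is given by the commutator of their matrices. The previous computation then proves (2), with $\mu_n=(\mu\cdot\nabla\iota,0)$ for large $n$. This truncation has at most $2q$ fields. Its equations of motion are (13), which converge by Section 6.

This answers the question of [5] for these symmetric domains. On the dual of a Lie algebroid, the Poisson tensor vanishes at a point of the zero section exactly when the anchor vanishes there. By Theorem 2(a), an algebroid truncation of the three-dimensional Euler equations with boundedly many fields, and with rest state on the zero section, must have nonzero anchor at that state. The last example shows that a tangent algebroid suffices. So at this cost Lie algebras are enough in two dimensions, while in three dimensions one must pass to algebroids. By Theorem 2(b), helicity is then lost as a Casimir.
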